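\documentclass[reqno,a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ii}{\mathfrak I}
\newcommand{\Hh}{\mathrm H}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}

\title{Non-convex negligible polytopes and Arnold's monotonicity problem}
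\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a lattice polytope in the cone $\R^m_{\ge0}\oplus\R^{n-m}$. Its Newton number is the alternating sum of volumes from the Kouchnirenko formula. Selyanin proved that a convenient convex polytope has Newton number zero exactly when it is a Cayley sum of a special kind, a $B_k$-polytope. We remove the convexity assumption. For a class of polytopes that contains all convenient star-shaped ones and all differences of convenient Newton polyhedra, the Newton number vanishes if and only if every inner cell of a lattice subdivision is a $B_k$-cell. The subdivision can be chosen arbitrarily.

As a consequence, we solve Arnold's monotonicity problem in every dimension: we describe all pairs of nested convenient Newton polyhedra with the same Newton number. A complete explicit answer was previously known in dimension at most $4$.
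\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Recall that the Kouchnirenko formula \cite{Kou76} expresses both the number of critical points of a generic polynomial and the Milnor number of a generic singularity as an alternating sum of volumes. We determine when such a sum vanishes.

Fix the cone $C=\R^m_{\ge0}\oplus\R^{n-m}$ and put $[m]=\{1,\dots,m\}$. The hyperplanes $E_i=\{x_i=0\}$, $i\in[m]$, are called \textbf{walls}. For $I\subset[m]$ put $E_I=\bigcap_{i\in I}E_i$ and $C_I=C\cap E_I$. By a \textbf{polytope} $D\subset C$ we mean the union of a finite polyhedral complex $\Ss$ of convex lattice polytopes whose maximal cells have dimension $n$. Any such $\Ss$ is a \textbf{subdivision} of $D$. A cell is \textbf{inner} if its relative interior lies in the interior of $D$ in $\R^n$.

\begin{definition}\label{nu_def}
The \textbf{Newton number} of $D$ is
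$$\nu(D)=\sum_{I\subset[m]}(-1)^{|I|}\Vol_\Z(D\cap E_I),$$
where $\Vol_\Z$ is the lattice volume in $E_I$ (a unimodular simplex has volume $1$). The polytope $D$ is \textbf{negligible} if $\nu(D)=0$. It is \textbf{sticky} if, for each $I\subset[m]$, the interior of $D\cap E_I$ in $E_I$ is contained in the interior of $D$ in $C$.
\end{definition}

We borrow the word ``sticky'' from \cite{Sel24}. A convex polytope $P$ is \textbf{convenient} if $\dim(P\cap E_I)=n-|I|$ for all $I$. Such a polytope is sticky: at an interior point of $P\cap E_I$ its tangent cone contains $E_I$ and the basis vectors $e_i$, $i\in I$. A union of pyramids with a common vertex at the origin, whose cones form a fan with support $C$, is also sticky. These are the star-polytopes of \cite{Sel24}.

\begin{definition}\label{B_def}
Consider a convex lattice polytope $H\subset C$ of any dimension and a set $J\subset[m]$ of size $k\ge1$. We call $H$ a \textbf{$\mathbf{B_k}$-cell} based on $J$ if the following conditions hold.
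\begin{enumerate}
\item[(B1)] The projection of $H$ to $\R^J$ is the unit simplex $\conv(0,e_j\mid j\in J)$. Thus $H$ is the Cayley sum of its faces $H_0=H\cap E_J$ and $H_j=H\cap\{x_j=1\}$, $j\in J$.
\item[(B2)] The Minkowski sum $\sum_{j\in J}H_j$ has dimension less than $k$.
\item[(B3)] The affine span of $H$ meets the relative interior of $C_J$.
\end{enumerate}
A \textbf{$\mathbf B$-cell} is a $B_k$-cell for some $k$.
\end{definition}

\begin{theorem}[Local $B_k$-Theorem, see \S\ref{cell_sec}]\label{main_th}
Consider a sticky polytope $D\subset\R^m_{\ge0}\oplus\R^{n-m}$ and any subdivision $\Ss$ of $D$. Then $\nu(D)\ge0$, and $\nu(D)=0$ if and only if every inner cell of $\Ss$ is a $B$-cell.
\end{theorem}

If $D$ is convex and convenient, take the trivial subdivision. Its only inner cell is $D$, condition (B3) is automatic, and $\dim D_0=n-k$. We recover Selyanin's $B_k$-Theorem \cite{Sel25}, without using the Furukawa--Ito classification \cite{FI21} on which its proof rests.

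For triangulations the answer is especially simple. An index $i\in[m]$ is \textbf{private} to a vertex $a$ of a simplex $S$ if $a$ is the only vertex of $S$ outside $E_i$. The vertex $a$ is an \textbf{apex} if it has exactly one private index $i$, and $a_i=1$. A lattice simplex that lies in no wall is a $B_1$-cell exactly when it has at least two vertices and an apex. No other simplex is a $B$-cell (Lemma \ref{simple_lem}).

\subsection{Arnold's monotonicity problem}

Consider a \textbf{convenient Newton polyhedron} $\Gamma\subset\R^n_{\ge0}$, that is, a lattice polyhedron with recession cone $\R^n_{\ge0}$ that meets every coordinate axis and does not contain the origin. Denote by $\nu(\Gamma)$ the Newton number of the closure of $\R^n_{\ge0}\setminus\Gamma$. It is the Milnor number of a generic function with Newton polyhedron $\Gamma$, and it does not increase when $\Gamma$ grows. Arnold's monotonicity problem (\cite[1982-16]{Arn}, in the refined form of \cite{Sel24}) asks when it stays the same.

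For a covector $\xi$ with positive coordinates, denote by $\xi(\Gamma)$ the minimum of $\xi$ on $\Gamma$ and by $\Gamma^\xi$ the face where it is attained.

\begin{theorem}[see \S\ref{arnold_sec}]\label{arnold_th}
Convenient Newton polyhedra $\Gamma\subset\Gamma'$ have the same Newton number if and only if, for every $\xi$ with $\xi(\Gamma')<\xi(\Gamma)$, the polytope $\conv(\Gamma^\xi\cup\Gamma'^{\,\xi})$ is a $B$-cell or lies in the boundary of $\Gamma'$.
\end{theorem}

\begin{cor}\label{point_cor}
Let $\Gamma'$ be obtained from $\Gamma$ by adding one nonzero lattice point $X\in\R^n_{\ge0}\setminus\Gamma$. Then $\nu(\Gamma)=\nu(\Gamma')$ if and only if $\conv(H\cup X)$ is a $B$-cell for every proper face $H$ of $\Gamma$ that does not lie in the boundary of $\Gamma'$. In that case each of these $B$-cells is based on a set of coordinates that vanish at $X$.
\end{cor}

For $n\le3$ the problem was solved in \cite{BKW19}, where only pyramids of height one occur. The same rule was asserted for all $n$ in \cite{LMS22}, and it was disproved in \cite[Example 1.1]{Sel24}. The paper \cite{Sel24} reduces the problem to non-convex star-polytopes and gives a criterion through the vanishing of local $h$-polynomials. This criterion is made explicit there for $n=4$ and partly for $n=5$. The convex star-polytopes are classified in \cite{Sel25}, and \cite{Sel26} relates the problem to mixed volumes of off-coordinate polytopes.

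\subsection{Methods and related work}

The inequality $\nu(D)\ge0$ and the decomposition behind it (Lemma \ref{decomp_lem}) are not new; they go back to \cite{Fur04}, \cite{Stap17} and \cite{Sel24}. The role of $B_2$-facets and of lower-dimensional ``borders'' was found in \cite{ELT22}, in connection with the monodromy conjecture.

Simplices with an apex are the $UB_1$-faces of Larson, Payne and Stapledon \cite{LPS22}. From that paper we also take the idea of splitting a simplex according to the coefficients of the vector $(1,\dots,1)$. Once this splitting is found, Lemma \ref{nonvan_lem} is a case of their non-vanishing theorem \cite[Theorem 4.1.3]{LPS22}; we give a short direct proof.

The new steps are the following. In \S\ref{triang_sec} we describe the maximal simplices that are not $B_1$-cells and prove a vanishing lemma; together these settle triangulations. In \S\ref{cell_sec} we pass to arbitrary cells. For this we adapt the standard Koszul--\v Cech construction of the toric residue (cf.\ \cite{Cox96}) and show that it is obstructed only by a $B_k$-structure.

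We do not treat other cones. For cones over lattice simplices the question already includes the classification of thin simplices \cite{GKZ94}, which we leave open.

\section{Preliminaries: Local face modules}\label{prelim_sec}

In this section we recall three standard tools. Consider a finite set $T$ and a simplicial fan $\Sigma$ with support $\R^T_{\ge0}$, with a nonzero lattice vector marked on each ray. We identify a cone with the set of its marked vectors. A cone is \textbf{interior} if it lies in no coordinate hyperplane. It is a \textbf{$\mathbf V$-cone} if it spans a coordinate subspace.

Fix $Q\in\Sigma$. Put $W=\R^T/\operatorname{span}Q$, and let $T_Q$ be the set of $i\in T$ such that $x_i$ vanishes on $Q$. The link of $Q$ projects to a simplicial fan $\Sigma/Q$ with support $\{x_i\ge0,\ i\in T_Q\}\subset W$.

The real face ring $A_Q$ of the link is the ring of continuous piecewise polynomial functions on $\Sigma/Q$. Its generator $y_v$ is the piecewise linear function equal to $1$ at the vertex $v$ and to $0$ at the other vertices. We write $y^F=\prod_{v\in F}y_v$. Let $\Theta\subset A_Q$ be the ideal generated by the linear functions $\xi=\sum_v\xi(v)y_v$ on $W$. Let $\Ii_Q$ be the ideal generated by the $y^F$ such that $F\cup Q$ is interior. The \textbf{local face module} $L_Q$ is the image of $\Ii_Q$ in $A_Q/\Theta$.

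\begin{theorem}[\cite{Stan92}, \cite{Ath12}; see {\cite[\S\S1--2]{LPS23}}]\label{stanley_th}
We have $\dim L_Q=\sum(-1)^{|T|-|F|}$, where the sum runs over the $V$-cones $F\supset Q$.
\end{theorem}

The cited theorem says that the Hilbert series of $L_Q$ is the relative local $h$-polynomial, and the sum above is its value at $1$. It holds for any special linear system of parameters. A basis of linear functions on $W$ containing the $x_i$, $i\in T_Q$, is such a system.

\begin{theorem}[Hochster; see {\cite[Theorem 5.7.2 and \S3.3]{BH}}]\label{hochster_th}
If $T_Q\ne\emptyset$, so that the link of $Q$ is a ball, then $A_Q$ is Cohen--Macaulay with canonical module $\Ii_Q$. Hence $\Ii_Q/\Theta\Ii_Q$ is the canonical module of $A_Q/\Theta$, and in particular it is a faithful $A_Q/\Theta$-module.
\end{theorem}

The third tool is Brion's integral \cite{Bri97}. Consider a simplicial fan with full-dimensional convex support in an $s$-dimensional space with a volume form. For a maximal cone $\sigma$, let $\phi_\sigma$ be the product of $s$ linear forms that define $\sigma$, are non-negative on it, and have determinant $\pm1$. For a continuous piecewise polynomial $f$ vanishing on the boundary of the support, put
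$$\int f=\sum_\sigma f|_\sigma/\phi_\sigma .$$

\begin{lemma}\label{int_lem}
\begin{enumerate}
\item $\int f$ is a polynomial. The map $\int$ is linear over polynomials and lowers the degree by $s$. In particular, it vanishes in degrees less than $s$.
\item Suppose that a linear form $t\neq 0$ does not change sign on any cone, and that $\{t=0\}$ meets the interior of the support. Then the restriction of $\int f\cdot\max(t,0)$ to $\{t=0\}$ equals $\int f|_{t=0}$, for a suitable volume form on this hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple poles of two adjacent cones along their common facet cancel, and $f$ cancels the poles along the boundary. This gives the first item. In the second item we sum $tf|_\sigma/\phi_\sigma$ over the cones $\sigma\subset\{t\ge0\}$. A summand survives the restriction only if $\sigma$ has a facet $\sigma'$ in $\{t=0\}$, and then it becomes $f|_{\sigma'}/\phi_{\sigma'}$. Each maximal cone $\sigma'$ of the hyperplane arises exactly once.
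\end{proof}

\section{Triangulated polytopes}\label{triang_sec}

Throughout this section $D$ is sticky and $\Tt$ is a lattice triangulation of $D$. We prove the following case of Theorem \ref{main_th}.

\begin{theorem}\label{triang_th}
We have $\nu(D)\ge0$, with equality if and only if all inner simplices of $\Tt$ are $B_1$-cells.
\end{theorem}

It follows from Lemmas \ref{decomp_lem}, \ref{van_lem} and \ref{nonvan_lem}.

\subsection{Decomposition of the Newton number}

A simplex of $\Tt$ is a \textbf{$\mathbf V$-simplex} if its affine span is one of the $E_I$. Consider an inclusion-minimal $V$-simplex $K$, with $\aff K=E_T$. Since $D$ is sticky, the simplices containing $K$ project to a simplicial fan $\Sigma_K$ with support $\R^T_{\ge0}$. We mark the projections of the vertices. A simplex containing $K$ is inner if and only if its cone is interior.

\begin{remark}\label{private_rem}
Each $x_i$ with $i\in[m]\setminus T$ is positive on at least two vertices of $K$. Otherwise $K\cap E_i$ would be a smaller $V$-simplex. So in a simplex containing $K$ the vertices of $K$ have no private indices, and all private indices belong to $T$.
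\end{remark}

For $Q\in\Sigma_K$, denote by $b(Q)$ the number of lattice points $\sum_{v\in Q}\beta_vv$ with all $0<\beta_v<1$. In particular, $b(\emptyset)=1$.

\begin{lemma}\label{decomp_lem}
Summing over the minimal $V$-simplices $K$, we have
$$\nu(D)=\sum_K\Vol_\Z(K)\sum_{Q\in\Sigma_K}b(Q)\dim L_Q .$$
\end{lemma}

\begin{proof}
The Newton number is the signed sum of the volumes of the $V$-simplices. If two faces of a simplex span $E_I$ and $E_{I'}$, then their intersection spans $E_{I\cup I'}$. Thus each $V$-simplex contains a unique minimal one.

The $V$-simplices containing $K$ correspond to the $V$-cones $F\in\Sigma_K$. The sign of such a simplex is $(-1)^{|T|-|F|}$, and its volume is $\Vol_\Z(K)\,|\det F|$. Counting lattice points in the half-open parallelepiped of $F$ gives $|\det F|=\sum_{Q\subset F}b(Q)$. Now change the order of summation and apply Theorem \ref{stanley_th}.
\end{proof}

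\subsection{Vanishing of local face modules}

\begin{lemma}\label{van_lem}
If all inner simplices of $\Tt$ are $B_1$-cells, then $\nu(D)=0$.
\end{lemma}

\begin{proof}
Fix $K$ and $Q\in\Sigma_K$ with $b(Q)>0$. We show that $L_Q=0$.

Consider a face $F$ of the link of $Q$ such that $F\cup Q$ is interior. The corresponding simplex has an apex $a$, with private index $i$. By Remark \ref{private_rem}, $a\notin K$. Also $a\notin Q$, since otherwise the $i$-th coordinate of a point counted by $b(Q)$ would be $\beta_a\notin\Z$. Hence $a\in F$ and $i\in T_Q$. In particular, $T_Q\ne\emptyset$.

Call a nonzero monomial $y^\alpha\in A_Q$ \textbf{double} if $\sum_{v:\,v_j>0}\alpha_v\ge2$ for every $j\in T_Q$. We claim that every double monomial lies in $\Theta\Ii_Q$. We use descending induction on its support $F$. Take $a$ and $i$ as above. Then $\alpha_a\ge2$, so $\mu=y^\alpha/y_a$ still has support $F$ and lies in $\Ii_Q$. We have
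$$x_i\,\mu=y^\alpha+\sum_{v\notin F}v_i\,y_v\mu .$$
Each nonzero term $v_iy_v\mu$ has larger support, and $y_v\mu$ is double. Indeed, the index $i$ is served by $a$ and $v$. An index $j\ne i$ in $T_Q$ with $a_j>0$ is not private to $a$, so it is served by $a$ and another vertex of $F$. The remaining indices lose nothing. This proves the claim.

The ideal $\Ii_Q^2$ is spanned by double monomials, so $\Ii_Q$ annihilates $\Ii_Q/\Theta\Ii_Q$. By Theorem \ref{hochster_th} we get $\Ii_Q\subset\Theta$, that is, $L_Q=0$.
\end{proof}

\subsection{Maximal simplices that are not $\mathbf{B_1}$-cells}

The next lemma says that a maximal counterexample looks like the Morse function $\sum z_{i_a}z_{j_a}$ in the directions normal to a $V$-simplex.

\begin{lemma}\label{morse_lem}
Let $S\in\Tt$ be maximal among the inner simplices that are not $B_1$-cells. Let $\Aa$ be the set of vertices $a$ of $S$ that have a private index $i$ with $a_i=1$. Then every $a\in\Aa$ has exactly two private indices $i_a,j_a$, we have $a_{i_a}=a_{j_a}=1$, and
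$$\aff S=\{x_{i_a}=x_{j_a}\text{ for all }a\in\Aa\}.$$
In particular, the vertices of $S$ outside $\Aa$ span a $V$-simplex.
\end{lemma}

\begin{proof}
Denote by $V_a$ the set of private indices of $a\in\Aa$. These sets are disjoint. If $|V_a|=1$, then $a$ is an apex, so $S=\{a\}$ and $m=1$. But then an edge from $a$ to a vertex with $x_1\ge2$ is not a $B_1$-cell, which contradicts maximality. So $|V_a|\ge2$.

We claim that for every point $q\notin\aff S$
\begin{equation}\label{q_eq}
\text{there are $a\in\Aa$ and $i\in V_a$ with $a_i=1$ and $q_j>a_jq_i$ for all $j\in V_a\setminus\{i\}$.}
\end{equation}
Move slightly from a relative interior point of $S$ towards $q$. We enter the relative interior of a simplex $S'\supsetneq S$. Thus $q=\sum_{v\in S'}\lambda_vv$, with $\lambda_v>0$ for $v\notin S$. By maximality, $S'$ has an apex $a$; let $i$ be its private index. Since $S\not\subset E_i$, we have $a\in\Aa$ and $i\in V_a$, and $q_i=\lambda_a$. Any other $j\in V_a$ is not private in $S'$, so $x_j$ is positive on a vertex of $S'$ outside $S$. Hence $q_j>\lambda_aa_j$, which proves \eqref{q_eq}.

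Fix $a\in\Aa$ and $j\in V_a$. The functions $x_i/a_i$, $i\in V_a$, coincide on $S$, so $\pm e_j\notin\aff S$. For these two points \eqref{q_eq} can hold only with the same vertex $a$. For $q=-e_j$ it forces $i=j$, so $a_j=1$. For $q=e_j$ it forces $V_a=\{i,j\}$.

Now \eqref{q_eq} shows that every $q$ with $q_{i_a}=q_{j_a}$ for all $a\in\Aa$ lies in $\aff S$. The opposite inclusion is clear. Finally, there are $n-2|\Aa|+1$ vertices outside $\Aa$, and they lie in the $2|\Aa|$ walls $E_{i_a},E_{j_a}$.
\end{proof}

\subsection{Non-vanishing of local face modules}

\begin{lemma}\label{nonvan_lem}
If some inner simplex of $\Tt$ is not a $B_1$-cell, then $\nu(D)>0$.
\end{lemma}

\begin{proof}
Take $S$ and $\Aa$ as in Lemma \ref{morse_lem}, and put $r=|\Aa|$. Let $K$ be the minimal $V$-simplex in the face spanned by the vertices outside $\Aa$, with $\aff K=E_T$. Let $F\in\Sigma_K$ be the cone of $S$. It spans the subspace of $\R^T$ where all the forms $t_a=x_{i_a}-x_{j_a}$ vanish. So we can write $(1,\dots,1)=\sum_{v\in F}\lambda_vv$. Split $F$ into three parts:
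$$Q=\{v\mid\lambda_v\notin\Z\},\qquad F_+=\{v\mid\lambda_v\in\Z_{>0}\},\qquad F_-=\{v\mid\lambda_v\in\Z_{\le0}\}.$$
Taking fractional parts of the $\lambda_v$ shows that $b(Q)>0$. For $a\in\Aa$ we have $\lambda_a=1$, so $a\in F_+$ and $i_a,j_a\in T_Q$. Each coordinate is positive on some $v$ with $\lambda_v>0$, so $y^{F_+}\in\Ii_Q$. By Lemma \ref{decomp_lem}, it is enough to prove that $y^{F_+}\notin\Theta$.

Cut $\Sigma/Q$ by the hyperplanes $t_a=0$ and triangulate the result without new rays. The cone $F'=F_+\cup F_-$ lies in all these hyperplanes, so it is not subdivided. On the new fan consider the piecewise polynomial
$$g=y^{F_-}\prod_{a\in\Aa}\min(x_{i_a},x_{j_a}).$$
It vanishes on the boundary of the support. Indeed, let $i\in T_Q$. If $x_i$ is positive on a vertex of $F_-$, then $y^{F_-}$ vanishes on $\{x_i=0\}$. Otherwise $1=\sum_{v\in F_+}\lambda_vv_i$. Then $i$ is private to a vertex $a$ with $a_i=1$, so $i\in\{i_a,j_a\}$ and the corresponding minimum vanishes on $\{x_i=0\}$.

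The product $y^{F_+}g$ has degree $|F'|+r=\dim W$. If $y^{F_+}$ were in $\Theta$, Lemma \ref{int_lem}(1) would give $\int y^{F_+}g=0$.

On the other hand, $\min(x_{i_a},x_{j_a})=x_{i_a}-\max(t_a,0)$, and $y^{F'}$ vanishes on the boundary. By Lemma \ref{int_lem}(1), the terms with a factor $x_{i_a}$ contribute nothing. Applying Lemma \ref{int_lem}(2) $r$ times, we obtain
$$\int y^{F_+}g=(-1)^r\int y^{F'}\prod_{a\in\Aa}\max(t_a,0)=(-1)^r\int y^{F'}\big|_{\operatorname{span}F'} .$$
On $\operatorname{span}F'$ the function $y^{F'}$ is supported on the single maximal cone $F'$, where it is a positive multiple of $\phi_{F'}$. So the integral is nonzero, and $y^{F_+}\notin\Theta$.
\end{proof}

\section{Proof of the Local $\mathbf{B_k}$-Theorem}\label{cell_sec}

Every subdivision can be refined to a lattice triangulation by pulling its vertices (see \cite{DRS}), so $\nu(D)\ge0$ by Theorem \ref{triang_th}. The two implications of Theorem \ref{main_th} are proved in \S\ref{simple_subsec} and \S\ref{hard_subsec}.

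\subsection{Polytopes made of $\mathbf B$-cells are negligible}\label{simple_subsec}

In a triangulation refining $\Ss$, each inner simplex meets the relative interior of an inner cell that contains it. So this implication follows from Theorem \ref{triang_th} and the next lemma.

\begin{lemma}\label{simple_lem}
Let $H$ be a $B_k$-cell based on $J$. Then every lattice simplex $S\subset H$ that meets the relative interior of $H$ is a $B_1$-cell.
\end{lemma}

\begin{proof}
The simplex $S$ lies in no proper face of $H$. So it lies in no wall, and its vertices split into non-empty sets $S_0\subset H_0$ and $S_j\subset H_j$, $j\in J$. Let $J_1$ be the set of $j\in J$ such that $S_j$ is a single point $a^{(j)}$. Then $j$ is private to $a^{(j)}$.

Assume that $S$ has no apex. Then each $a^{(j)}$ has a second private index $\rho(j)$, and $\rho(j)\notin J$ by (B1).

Let $U$ be the vector space parallel to $\sum_{j\in J}H_j$. The differences of points within the sets $S_j$, $j\in J$, span a subspace of $U$ of dimension $\sum_j(|S_j|-1)\ge k-|J_1|$. The functions $x_{\rho(j)}$, $j\in J_1$, vanish on this subspace. Since $\dim U<k$, some nontrivial combination $\sum_{j\in J_1}\eta_jx_{\rho(j)}$ vanishes on $U$. We may assume that some $\eta_j$ is positive. Put
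$$\varphi_j=x_{\rho(j)}-a^{(j)}_{\rho(j)}\,x_j,\qquad \varphi_+=\sum_{\eta_j>0}\eta_j\varphi_j,\qquad\varphi_-=-\sum_{\eta_j<0}\eta_j\varphi_j .$$

The function $\varphi_j$ vanishes on $S$, and it is non-negative on $H_0$ and on all $H_i$ with $i\ne j$. The difference $\varphi_+-\varphi_-$ is constant on each $H_i$, $i\in J$, and hence zero there. So if $i\in J_1$ and $\eta_i>0$, then $\varphi_+=\varphi_-\ge0$ on $H_i$. On the other $H_i$ and on $H_0$ all summands of $\varphi_+$ are non-negative.

Thus $\varphi_+\ge0$ on $H$. Since $\varphi_+$ vanishes at a relative interior point of $H$, it vanishes on $\aff H$. But $\varphi_+$ is positive on the relative interior of $C_J$. This contradicts (B3).
\end{proof}

\subsection{A cochain complex of faces}

Consider a convex lattice polytope $H\subset C$ that lies in no wall. Its faces include the empty one, and $F\vee\Phi$ denotes the smallest face containing $F$ and $\Phi$. We grade augmented cellular cochain complexes, with coefficients in $\CC$, by placing $F$ in degree $\dim F+1$.

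For a non-empty face $\Phi$ and $I\subset[m]$, denote by $\Cc(\Phi,I)$ the subcomplex spanned by the faces $F$ such that $F\vee\Phi=H$ and $F\not\subset E_i$ for all $i\in I$.

\begin{lemma}\label{faces_lem}
Let $k\ge\max(|I|,1)$. Suppose that the relative interior of $\Phi$ contains a point $p$ with $p_i=1/k$ for all $i\in I$. Then $\Cc(\Phi,I)$ is acyclic, except when
\begin{equation}\label{exc_eq}
|I|=k,\qquad \sum_{i\in I}x_i\le1\text{ on }H,\qquad\Phi=H\cap\Big\{\sum_{i\in I}x_i=1\Big\}.
\end{equation}
In that case its cohomology is concentrated in degree $k+\dim H-\dim\Phi$.
\end{lemma}

\begin{proof}
For $I'\subset I$, let $\Cc_{I'}$ be the cochain complex on the faces $F\subset E_{I'}$ with $F\vee\Phi=H$. Restriction maps give the sequence
$$0\to\Cc(\Phi,I)\to\Cc_\emptyset\to\bigoplus_{i\in I}\Cc_{\{i\}}\to\dots\to\Cc_I\to0,$$
and one checks its exactness for each face $F$ separately.

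If $\Phi=H$, then $\Cc_{I'}$ is the augmented complex of $H\cap E_{I'}$. Otherwise let $Y$ be the union of the facets of $H$ containing $\Phi$. Then $\Cc_{I'}$ is the shifted relative complex of the pair $(H\cap E_{I'},Y\cap E_{I'})$. If $\Phi$ meets $E_{I'}$, these sets are star-shaped with respect to a point of $\Phi\cap E_{I'}$, so $\Cc_{I'}$ is acyclic.

Suppose that $\Phi\cap E_{I'}=\emptyset$. Then $\sum_{i\in I'}x_i\ge1$ on the vertices of $\Phi$, and evaluation at $p$ gives $|I'|\ge k$. Hence $I'=I$, $|I|=k$, and $\psi=\sum_{i\in I}x_i-1$ vanishes on $\Phi$. It remains to treat this case, in which $\Hh^{q+k}(\Cc(\Phi,I))=\Hh^q(\Cc_I)$.

If $\Phi=H$, then $\Cc_I$ is spanned by the empty face and \eqref{exc_eq} holds. Let $\Phi\ne H$ and put $H_0=H\cap E_I$. If $H_0$ is empty, then $\Cc_I=0$. Otherwise $\Hh^q(\Cc_I)=\widetilde\Hh^{q-2}(Y\cap H_0)$.

Let $\bar H$ be a compact cross-section of the cone spanned by the image of $H$ in $\R^n/\aff\Phi$. Its faces $\bar F$ correspond to the faces $F\supset\Phi$ of $H$, and $\psi$ descends to $\bar H$. The vertices of $H_0$ are exactly the vertices of $H$ with $\psi<0$. So $F$ meets $H_0$ if and only if $\psi$ takes a negative value on $\bar F$. By the nerve theorem, applied to the covers by facets, $Y\cap H_0$ is homotopy equivalent to $\partial\bar H\cap\{\psi\le-\varepsilon\}$ for small $\varepsilon>0$.

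If $\psi<0$ on all of $\bar H$, then \eqref{exc_eq} holds, and this set is a sphere of dimension $\dim H-\dim\Phi-2$. Otherwise the hyperplane $\psi=-\varepsilon$ cuts the interior of $\bar H$, and this set is a ball.
\end{proof}

\subsection{Inner cells of negligible polytopes are $\mathbf B$-cells}\label{hard_subsec}

Suppose that $\nu(D)=0$ and that an inner cell $H\in\Ss$ is not a $B$-cell. Put $d=n+1$. We attach to $H$ a graded module $M$, a submodule $M'$ and linear forms $g_1,\dots,g_d$. Theorem \ref{triang_th} will show that the degree $d$ part of $M'$ maps to zero in $M/(g_1,\dots,g_d)M$. The assumption on $H$ will produce an element of this part with nonzero image.

\subsubsection{The link of the cell}

Pull all vertices of $\Ss$ that lie outside $H$. The polytope $H$ remains a cell, and every cell becomes a pyramid with respect to each of its vertices outside $H$. So the cells containing $H$ are joins $H*G$, where $G$ runs over a simplicial complex $\Lambda$. Since $H$ is inner, $\Lambda$ projects to a complete simplicial fan in
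$$N=\R^{n+1}/\operatorname{span}(H\times\{1\}),\qquad\dim N=n-\dim H.$$
Now pull the vertices of $H$. We get a triangulation $\Tt$ of $D$ that is regular on $H$ and contains $S*G$ for all its simplices $S\subset H$ and all $G\in\Lambda$. Put $\cov(G)=\{i\in[m]\mid G\not\subset E_i\}$.

Call a non-empty set $J\subset[m]$ \textbf{Cayley} if $\sum_{j\in J}x_j\le1$ on $H$. For such $J$, let $N_J\subset N$ be the image of the closed cone over $C_J\times\{1\}$. It is full-dimensional, because $H\cup E_J$ affinely spans $\R^n$. Therefore $N_J=N$ if and only if (B3) holds for $J$, and in that case (B1) holds too. Note that $N_J$ shrinks when $J$ grows.

We use only the following properties of the fan $\Lambda$ and the sets $\cov(G)$.
\begin{enumerate}
\item[(L1)] Let $G\in\Lambda$, and let a simplex $S\subset H$ of $\Tt$ meet the relative interior of $H$. Then $S$ has a vertex $a$ with exactly one private index $j$ outside $\cov(G)$, and $a_j=1$.
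\item[(L2)] For a face $F$ of $H$ and $G\in\Lambda$, at most $d-(\dim F+1+|G|)$ indices $i\in[m]\setminus\cov(G)$ satisfy $F\subset E_i$.
\item[(L3)] If $J$ is Cayley and $J\cap\cov(G)=\emptyset$, then the cone $G$ lies in $N_J$.
\end{enumerate}
Property (L1) is Theorem \ref{triang_th} for $S*G$; the apex belongs to $S$ because $S$ lies in no wall. Property (L2) is a dimension count, and (L3) is clear.

Replace $\Lambda$ by a simplicial refinement in which every $N_J$ is a union of cones. Give each new cone the set $\cov$ of the smallest old cone containing it. Then (L1)--(L3) persist, and still $\cov(G)=\bigcup_{v\in G}\cov(v)$.

\subsubsection{The module $\mathbf M$}

Let $\sigma\subset\R^{n+1}$ be the cone over $H\times\{1\}$. Consider the graded ring
$$R=\CC[\sigma\cap\Z^{n+1}]\otimes\CC[\Lambda],$$
where the second factor is the face ring. We write its monomials as $\mu=z^uy^\alpha$ and put $\cov(\alpha)=\cov(\supp\alpha)$. The monomials $z^a$, for the vertices $a$ of $H$, and the variables $y_v$ have degree one.

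Let $M\subset R$ be spanned by the monomials with $u$ in the relative interior of $\sigma$. Let $M'\subset M$ be spanned by those that satisfy
\begin{equation}\label{twice_eq}
u_j\ge2\quad\text{or}\quad j\in\cov(\alpha)
\end{equation}
for all $j\in[m]$.

For $j\le m$, let $g_j$ be a generic linear combination of the $z^a$ with $a_j>0$ and the $y_v$ with $j\in\cov(v)$. For $m<j\le d$, let $g_j$ be a generic combination of all the $z^a$ and $y_v$.

Consider pairs $\tau=(F,G)$, where $F$ is a face of $H$ and $G\in\Lambda$, and put $|\tau|=\dim F+1+|G|$. The pairs with $|\tau|>0$ index the torus orbits of $\operatorname{Proj}R$. The orbit of $\tau$ has dimension $|\tau|-1$, and by (L2) at least $|\tau|$ of the $g_j$ are not identically zero on it. So the generic forms $g_1,\dots,g_d$ have no common zero on $\operatorname{Proj}R$.

\begin{lemma}\label{ideal_lem}
The degree $d$ part of $M'$ is contained in $(g_1,\dots,g_m)M$.
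\end{lemma}

\begin{proof}
Define $M'_{(j)}$ like $M'$, but omit condition \eqref{twice_eq} for the index $j$. Then $g_jM'_{(j)}\subset M'$. We show that the resulting map $\bigoplus_{j\le m}M'_{(j)}\to M'$ is onto in degree $d$. This is an open condition, so it is enough to find one suitable choice of coefficients.

Let $h$ be a convex homogeneous piecewise linear function on $\sigma$ that defines the triangulation of $H$ and is integral on lattice points. Give $z^a$ the coefficient $t^{h(a)}$ and $y_v$ the coefficient $1$. In the bases $t^{h(u)}z^uy^\alpha$ the matrix of our map is polynomial in $t$, so it is enough to prove surjectivity at $t=0$. There the product $z^az^u$ survives exactly when $a$ and $u$ lie in the cone over one simplex.

Take a monomial $z^uy^\alpha\in M'$. Let $u$ lie in the relative interior of the cone over the simplex $S$, and put $G=\supp\alpha$. We use descending induction on $\dim S+|G|$. Choose $a$ and $j$ by (L1).

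The coefficient of $a$ in $u$ is $u_j\ge2$. So $u'=u-(a,1)$ lies in the relative interior of the same cone. Let $i\ne j$ be an index outside $\cov(G)$. If $a_i=0$, then $u'_i=u_i\ge2$. If $a_i>0$, then $i$ is not private to $a$, so $u'_i>a_i\ge1$. Hence $z^{u'}y^\alpha\in M'_{(j)}$.

At $t=0$ the product $g_jz^{u'}y^\alpha$ equals $z^uy^\alpha$ plus monomials of $M'$ with larger $S$ or larger $G$. These lie in the image by induction.
\end{proof}

\subsubsection{The complex of localizations}

For $\tau=(F,G)$, denote by $M_\tau$ the localization of $M$ at the product of the $z^a$, $a\in F$, and the $y_v$, $v\in G$. The signed localization maps make
$$\Mm^q=\bigoplus_{|\tau|=q}M_\tau,\qquad 0\le q\le d,$$
a complex of $R$-modules with $\Mm^0=M$. We denote its differential by $\partial$. The signs are those of the tensor product of the augmented cochain complexes of $H$ and $\Lambda$ (cf.\ \cite[\S\S5.3, 6.3]{BH}).

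Consider a nonzero monomial $\mu=z^uy^\alpha\in R$. Let $\Phi$ be the face of $H$ whose cone contains $u$ in its relative interior; if $u=0$, then $\Phi=\emptyset$. The part of $\Mm$ of multidegree $\mu$ has a basis of symbols $(\mu,F,G)$ such that
$$F\vee\Phi=H\quad\text{and}\quad G\cup\supp\alpha\in\Lambda .$$
For $\mu=1$ this part is the shifted augmented cochain complex of the sphere $\Lambda$. So it contains a cocycle $\zeta_\emptyset\in\Mm^d$ that is not a coboundary.

Let $J\subset[d]$. We call $\mu$ a \textbf{$\mathbf J$-monomial} if $\deg\mu=|J|$ and every $j\in J\cap[m]$ satisfies $u_j\ge1$ or $j\in\cov(\alpha)$. In this case put
$$J_\mu=\{j\in J\cap[m]\mid u_j=1,\ j\notin\cov(\alpha)\}.$$
A $J$-monomial is \textbf{special} if $J$ is Cayley and $\alpha=0$. Then $J_\mu=J$, because $\sum_{j\in J}u_j\le|J|$.

Let $\Mm_J\subset\Mm$ be spanned by the symbols $(\mu,F,G)$, where $\mu$ is a $J$-monomial, that satisfy the following condition:
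\begin{equation}\label{allowed_eq}
\text{if $j\in J_\mu$ and $F\subset E_j$, then $j\in\cov(G)$ and, for special $\mu$, also $G\not\subset N_J$.}
\end{equation}
This condition survives when $F$ and $G$ grow, so $\Mm_J$ is a subcomplex. Note that $\zeta_\emptyset\in\Mm_\emptyset$.

\begin{lemma}\label{complex_lem}
\begin{enumerate}
\item $g_j\Mm_J\subset\Mm_{J\cup\{j\}}$ for $j\notin J$.
\item $\Hh^{d-k+1}(\Mm_J)=0$ for $k=|J|\ge1$.
\item $\Mm^0_{[d]}$ is contained in the degree $d$ part of $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $J'=J\cup\{j\}$. Multiply a symbol $(\mu,F,G)$ of $\Mm_J$ by a term of $g_j$. The result is zero or a multiple of $(\mu',F,G)$, where $\mu'$ is a $J'$-monomial. Suppose that $i\in J'_{\mu'}$ and $F\subset E_i$.

If $i=j$, then the term is some $z^a$ with $a_j>0$, so $u_j=0$. Then $H=F\vee\Phi\subset E_j$, which is false. So $i\in J$, hence $i\in J_\mu$ and $i\in\cov(G)$. If $\mu'$ is special, then so is $\mu$, and $G\not\subset N_J\supset N_{J'}$.

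(2) We treat each multidegree $\mu=z^uy^\alpha$ separately. Suppose first that $\alpha\ne0$, and choose $v\in\supp\alpha$. Then $\cov(v)\cap J_\mu=\emptyset$. So adding $v$ to $G$ or removing it from $G$ preserves all our conditions. The complex is thus the cone of an identity map and is acyclic.

Let $\alpha=0$ and filter the complex by $|G|$. The piece belonging to $G$ is a shift of $\Cc(\Phi,I_G)$, where $I_G=J$ if $\mu$ is special and $G\subset N_J$, and $I_G=J_\mu\setminus\cov(G)$ otherwise. Lemma \ref{faces_lem} applies with $p=u/k$. It shows that the piece is acyclic unless $I_G=J$ and $J$ is Cayley. By (L3), this can happen only if $\mu$ is special and $G\subset N_J$.

So we may assume that $\mu$ is special. Then our complex has the same cohomology as its quotient
$$\Cc(\Phi,J)\otimes\widetilde C^\bullet(\Lambda_J),$$
where $\Lambda_J$ consists of the cones of $\Lambda$ lying in $N_J$, and $\widetilde C^\bullet$ is the augmented cochain complex.

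If $N_J\ne N$, then $\Lambda_J$ is a ball and the product is acyclic. If $N_J=N$, then (B1) and (B3) hold for $J$. Since $H$ is not a $B$-cell, $\dim\sum_{j\in J}H_j\ge k$. In the only non-acyclic case \eqref{exc_eq}, the face $\Phi$ is the Cayley sum of the $H_j$, $j\in J$, so $\dim\Phi\ge2k-1$. The cohomology is then concentrated in degree
$$(k+\dim H-\dim\Phi)+(n-\dim H)\le d-k .$$

(3) For $F=G=\emptyset$ we have $\Phi=H$, and \eqref{allowed_eq} forces $J_\mu=\emptyset$. This gives \eqref{twice_eq} for all $j\in[m]$.
\end{proof}

\subsubsection{End of the proof}

Consider the total complex $\bigoplus_{J\subset[d]}\Mm\,\varepsilon_J$ of the Koszul cochain complex of $g_1,\dots,g_d$ with coefficients in $\Mm$. We extend $\zeta_\emptyset$ to a cocycle $\zeta=\sum_J\zeta_J\varepsilon_J$ of total degree $d$, with $\zeta_J\in\Mm_J^{d-|J|}$.

The cocycle condition consists of the equations
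$$\partial\zeta_J=\sum_{j\in J}\pm g_j\,\zeta_{J\setminus\{j\}},$$
which we solve by induction on $|J|$. The right-hand side lies in $\Mm_J^{d-|J|+1}$ by Lemma \ref{complex_lem}(1), and it is $\partial$-closed by the previous equations. So a solution exists by Lemma \ref{complex_lem}(2). The cocycle $\zeta$ is not a coboundary, because $\zeta_\emptyset$ is not a $\partial$-coboundary.

The $g_j$ have no common zero on $\operatorname{Proj}R$. So for $|\tau|>0$ they generate the unit ideal of the localized ring, and the Koszul complex of $M_\tau$ is exact. Hence the projection of the total complex onto the Koszul complex of $\Mm^0=M$ is a quasi-isomorphism. It sends the class of $\zeta$ to the class of $\zeta_{[d]}$ in $M/(g_1,\dots,g_d)M$, which is therefore nonzero.

But this class is zero by Lemmas \ref{complex_lem}(3) and \ref{ideal_lem}. This contradiction completes the proof of Theorem \ref{main_th}.\qed

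\section{Arnold's monotonicity problem}\label{arnold_sec}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{arnold_th}]
Let $C=\R^n_{\ge0}$, and let $D$ be the closure of $\Gamma'\setminus\Gamma$. It is bounded, since $\Gamma$ is convenient.

The lower faces of $\conv(\Gamma\times\{0\}\cup\Gamma'\times\{1\})$ project to a lattice subdivision of $\Gamma'$. Its cells are of three kinds:
\begin{itemize}
\item $\Gamma$ and its faces;
\item some proper faces of $\Gamma'$;
\item the polytopes $P_\xi=\conv(\Gamma^\xi\cup\Gamma'^{\,\xi})$ with $\xi(\Gamma')<\xi(\Gamma)$.
\end{itemize}
In the last case all coordinates of $\xi$ are positive, because otherwise both minima would be zero. The full-dimensional cells other than $\Gamma$, with their faces, form a subdivision of $D$. Its inner cells are the $P_\xi$ that do not lie in the boundary of $\Gamma'$.

Let us check that $D$ is sticky. Since $\Gamma+C\subset\Gamma$, every interior point of $\Gamma\cap E_I$ in $E_I$ is interior to $\Gamma$ in $C$, and so it does not belong to $D$. It follows that an interior point $p$ of $D\cap E_I$ is not in $\Gamma$. The same argument shows that $p$ is interior to $\Gamma'$ in $C$. Hence $p$ is interior to $D$ in $C$.

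This also shows that $D\cap E_I$ and $(\Gamma'\setminus\Gamma)\cap E_I$ have the same volume. So $\nu(D)=\nu(\Gamma)-\nu(\Gamma')$, and Theorem \ref{main_th} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point_cor}]
Here $P_\xi=\conv(H\cup X)$, where $H=\Gamma^\xi$ and $\xi(X)<\xi(\Gamma)$. Every proper face of $\Gamma$ that does not lie in the boundary of $\Gamma'$ is such an $H$.

Suppose that such a face $H=\Gamma^\xi$ lies in the boundary of $\Gamma'$. Then some nonzero $\xi'$ attains its minimum over $\Gamma'$ along $H$. A convex combination of $\xi$ and $\xi'$ takes the same value at $X$ and on $H$, so $P_\xi$ lies in the boundary as well. Thus the criterion is that of Theorem \ref{arnold_th}.

Finally, let $H$ not lie in the boundary of $\Gamma'$, and let $P=\conv(H\cup X)$ be a $B_k$-cell based on a set $J$ with $X_j=1$ for some $j\in J$. The face $P_j$ also contains a point of $H$, since $H\not\subset E_j$, while $X\notin\aff H$. Therefore
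$$\dim\sum_{i\in J\setminus\{j\}}P_i<\dim\sum_{i\in J}P_i\le k-1 .$$
So $k\ge2$, and (B2) holds for $J\setminus\{j\}$. Condition (B1) is inherited. For (B3), move the point of $\aff P$ in the relative interior of $C_J$ slightly towards $X$. As $X_i=0$ for all other $i\in J$, the set $J\setminus\{j\}$ is as required.
\end{proof}

\subsection{Examples}

\begin{ex}[{\cite[Example 1.1]{Sel24}}]
Let $\Gamma\subset\R^4_{\ge0}$ be the preimage of the Newton polygon with vertices $(3,0)$, $(1,1)$, $(0,5)$ under the map $(x_1+x_2,\,x_3+x_4)$, and let $X=(0,0,2,2)$. The only face to be tested in Corollary \ref{point_cor} is the facet $H$ given by $4(x_1+x_2)+x_3+x_4=5$. For $J=\{1,2\}$ the faces $H_1$ and $H_2$ are parallel segments. So $\conv(H\cup X)$ is a $B_2$-cell, and the Newton number is preserved.
\end{ex}

\begin{ex}
Cells of positive codimension and condition (B3) are both needed. Cut the unit square in $\R^2_{\ge0}$ by its diagonal through the origin. Both triangles are $B_1$-cells. The diagonal satisfies (B1) and (B2) for $J=\{1\}$, but it is not a $B$-cell, and $\nu=2-2+1=1$.
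\end{ex}

\begin{ex}
Stickiness cannot be dropped from Theorem \ref{main_th}. The simplex with vertices $0$, $e_1$, $e_1+e_2$, $e_1+e_3$ in $\R^3_{\ge0}$ is a $B_1$-cell, and its Newton number is $1-2+1-1=-1$.
\end{ex}

\end{document}
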